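\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Equilibrium webs and repelling cycles]{Equilibrium webs and the motion of repelling cycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi, Ji and Xie recently showed that, in any holomorphic family of
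endomorphisms of $\P^k$ carrying an equilibrium web, all the repelling
cycles in the Julia set move holomorphically. We give a short proof which
needs neither ergodic theory nor invariant manifolds. It bounds the
multipliers of a cycle from below by means of a Koenigs function and the
sub-mean value inequality. Only the support of the web is used, and the
argument also covers polynomial-like maps of large topological degree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The one-dimensional picture}

For families of rational maps, the theory of Lyubich \cite{Lyu83} and of
Ma\~n\'e, Sad and Sullivan \cite{MSS83} identifies stability with the
holomorphic motion of the repelling cycles. One step of this theory is
immediate. Suppose that a periodic point depends holomorphically on the
parameter, stays in the Julia set, and is repelling for one parameter.
Then it is repelling for all of them. Otherwise its multiplier would be a
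non-constant, hence open, holomorphic function taking a value of modulus
at most $1$. The point would then be attracting for some parameter, and
would lie in the Fatou set. In dimension $k\geq2$ this reasoning may only
produce a saddle point, and no contradiction follows.

\subsection{Equilibrium webs in higher dimension}

Berteloot, Bianchi and Dupont \cite{BBD18} built a stability theory for
endomorphisms of $\P^k$ around \emph{equilibrium webs}. These are
invariant measures on a space of holomorphic graphs, which are allowed to
cross, inducing the equilibrium measure in each fiber. By a study of
Siegel discs, they showed that a web forces the repelling cycles in the
Julia set (the repelling \emph{$J$-cycles}) to move holomorphically,
provided that $k=2$ or that the family is open in the space of all
endomorphisms. For general families, Bianchi \cite{Bia19} characterized
stability by the motion of asymptotically all these cycles.

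Berteloot and Buff \cite[Proposition~1.2]{BB26} obtained the motion of all
repelling $J$-cycles in any family with an \emph{equilibrium lamination},
a stronger structure whose graphs are disjoint and can be pulled back by
the dynamics. If a cycle stops being repelling, they make it hyperbolic by
moving the parameter, and then trap a set of positive measure in its
unstable manifold. Bianchi, Ji and Xie \cite{BJX26} extended this argument
to an arbitrary web. To do so they proved that a web is unbranched almost
everywhere, using a new uniqueness criterion for graphs, the positivity of
the Lyapunov exponents \cite{BD99}, and the Oseledets theorem.

\subsection{Main results}

This note gives a simpler proof of the main theorem of \cite{BJX26}. The
notation is recalled in Section~\ref{s:defs}.

\begin{thm}[{\cite[Theorem~1.1]{BJX26}}]\label{thm:main}
Consider a holomorphic family $f$ of endomorphisms of $\P^k$ of degree
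$d\geq2$, parametrized by a connected complex manifold $M$. If $f$ has an
equilibrium web, then its repelling $J$-cycles move holomorphically
over $M$.
\end{thm}

The measure itself plays no role in our argument, which proves the
following statement.

\begin{thm}\label{thm:compact}
Let $f$ and $M$ be as above. Assume that some compact set
$K\subset\mathcal O(M,\P^k)$ satisfies
\begin{equation}\label{eq:K}
 \F(K)\subset K
 \qquad\text{and}\qquad
 e_\lambda(K)=J_\lambda\quad\text{for all }\lambda\in M.
\end{equation}
Then the repelling $J$-cycles of $f$ move holomorphically over $M$.
\end{thm}

Both statements hold, with the same proof, for polynomial-like maps of
large topological degree; see Remark~\ref{rem:pl}. The further
equivalences in \cite[Theorem~1.2]{BJX26} are deduced there from
Theorem~\ref{thm:main} and from \cite{BBD18,BBr23,BB26}. That deduction is
unaffected and we do not repeat it.

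\subsection{Outline of the proof}

Let $p\in K$ be a graph of fixed points, and let $\Omega$ be the open set
of parameters where it is repelling. We show that $\Omega$ is closed, by
bounding the multipliers away from the unit circle locally uniformly on
$M$. All the estimates are thus made at a repelling point.

Fix $b\in\Omega$, let $a\in\Omega$ vary, and let $r(a)$ be the smallest
modulus of a multiplier of $p(a)$. A Koenigs function provides an inverse
orbit $(z_j)$ in $J_a$ which tends to $p(a)$ no faster than $r(a)^{-j}$.
Take any graph $\gamma_j\in K$ through $z_j$. Its first $j$ iterates stay
close to $p$, so the expansion at $b$ gives $\gamma_j-p=O(\theta^j)$ near
$b$, where $\theta<1$ does not depend on $a$. The sub-mean value
inequality for $\log\|\gamma_j-p\|$ then gives
$r(a)\geq\theta^{-\kappa}>1$, with $\kappa>0$ locally independent of $a$.

Several ingredients are borrowed. Lemma~\ref{lem:upper} and the uniqueness
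that follows from it come from the proof of \cite[Lemma~2.5]{BBD18}, where
the observation is credited to Dujardin. The continuity of a branched
motion along an unbranched graph is familiar from the work of Dujardin and
Lyubich \cite{DL15}; see also \cite[Section~2.1]{BeD17}. The idea of
following graphs along an inverse branch at a repelling point, and of
using that the equilibrium measure does not charge analytic sets, is that
of Berteloot and Buff \cite[Section~3]{BB26}. Lemma~\ref{lem:lower} is the
classical construction of Koenigs \cite{Koe84}, applied to one extreme
multiplier, and our use of the sub-mean value inequality is a form of the
two-constants theorem. The contribution of this note is the comparison of
the rates at $a$ and at $b$, which replaces both the almost everywhere
unbranching and the unstable manifold.

\medskip

\noindent\textbf{AI disclosure.}
This note, including its proofs, was written by an AI model.

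\section{Julia sets, webs and their supports}\label{s:defs}

From now on, $M$ is a connected complex manifold and
$f(\lambda,z)=(\lambda,f_\lambda(z))$ is a holomorphic self-map of
$M\times\P^k$, each $f_\lambda$ having algebraic degree $d\geq2$. We write
$\dist$ for the Fubini--Study distance. The Julia set $J_\lambda$ is the
support of the equilibrium measure $\mu_\lambda$ of $f_\lambda$, and it is
unchanged if $f_\lambda$ is replaced by an iterate. We need only two
standard facts about it; see \cite[Section~1]{DS10}.
\begin{enumerate}
\item[(J1)] $f_\lambda^{-1}(J_\lambda)=J_\lambda$.
\item[(J2)] If a connected open set $B\subset\P^k$ meets $J_\lambda$, then
a holomorphic function on $B$ which vanishes on $B\cap J_\lambda$ is
identically zero.
\end{enumerate}
The first follows from $f_\lambda^*\mu_\lambda=d^k\mu_\lambda$. The second
holds because $\mu_\lambda(B)>0$, whereas $\mu_\lambda$, which is locally
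the Monge--Amp\`ere measure of a continuous plurisubharmonic function,
does not charge proper analytic subsets of $B$.

The \emph{multipliers} of a fixed point are the eigenvalues of the
differential at that point. The point is \emph{repelling} if they all have
modulus greater than $1$. Let $R_n(\lambda)$ consist of the points of
$J_\lambda$ which are fixed and repelling for $f_\lambda^n$. This set is
finite, since its points are isolated in the compact analytic set of fixed
points of $f_\lambda^n$.

The space $\mathcal O(M,\P^k)$ of holomorphic maps $M\to\P^k$ carries the
compact-open topology, and we call its elements \emph{graphs}. The maps
\[
 e_\lambda(\gamma):=\gamma(\lambda),\qquad
 (\F\gamma)(\lambda):=f_\lambda(\gamma(\lambda))
\]
are continuous on it. Let $\J$ be the set of graphs $\gamma$ with
$\gamma(\lambda)\in J_\lambda$ for all $\lambda$. Following \cite{BBD18},
an \emph{equilibrium web} is an $\F$-invariant Borel probability measure
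$\nu$ on $\J$, with compact support, such that
$(e_\lambda)_*\nu=\mu_\lambda$ for all $\lambda$. The \emph{repelling
$J$-cycles move holomorphically over $M$} if, for each $n\geq1$, some
finite set $\mathcal R_n\subset\J$ is mapped bijectively onto
$R_n(\lambda)$ by $e_\lambda$, for all $\lambda\in M$.

The support $K$ of an equilibrium web $\nu$ satisfies \eqref{eq:K}.
Indeed, $\F^{-1}(K)$ is closed and has full $\nu$-measure, so it contains
$K$. Likewise, $e_\lambda(K)$ is a compact subset of $J_\lambda$ of full
$\mu_\lambda$-measure, so it equals $J_\lambda$. Hence
Theorem~\ref{thm:compact} implies Theorem~\ref{thm:main}. In the sequel,
$K$ is any compact set satisfying \eqref{eq:K}.

\section{Two estimates at a repelling fixed point}\label{s:estimates}

We will twice use that, for a suitable Hermitian norm on $\C^k$, the
operator norm of a given linear map is as close as we wish to its spectral
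radius.

\begin{lem}\label{lem:upper}
Let $p\in K$ and $b\in M$ be such that $q:=p(b)$ is a repelling fixed
point of $f_b$. There are open neighborhoods $D$ of $b$ and $W$ of $q$,
and constants $C>0$ and $0<\theta<1$, with the following property. If
$\gamma\in K$ and $j\geq0$ satisfy $(\F^i\gamma)(b)\in W$ for
$0\leq i\leq j$, then
\[
 \dist(\gamma(\lambda),p(\lambda))\leq C\theta^j
 \qquad\text{for all }\lambda\in D.
\]
\end{lem}

\begin{proof}
Work in an affine chart centered at $q$. Put $A:=Df_b(q)$ and choose a
norm and a number $\theta$ with $\|A^{-1}\|<\theta<1$. If $V$ is a small
ball around $q$ and $D$ is a small neighborhood of $b$, then the Lipschitz
constant of $f_\lambda-A$ on $V$ is at most $\|A^{-1}\|^{-1}-\theta^{-1}$
for all $\lambda\in D$. Thus
\begin{equation}\label{eq:expand}
 \|x-y\|\leq\theta\,\|f_\lambda(x)-f_\lambda(y)\|
 \qquad(x,y\in V,\ \lambda\in D).
\end{equation}
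Being compact, $K$ is equicontinuous. After shrinking $D$, we can
therefore find a neighborhood $W$ of $q$ such that every $\eta\in K$ with
$\eta(b)\in W$ maps $D$ into $V$. This applies to $\F^i\gamma$ and
$\F^ip$ for $0\leq i\leq j$. Using \eqref{eq:expand} $j$ times, we get
$\|\gamma(\lambda)-p(\lambda)\|\leq\theta^j\operatorname{diam}V$ for
$\lambda\in D$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $p\in K$ and $a\in M$ be such that $p(a)$ is a repelling fixed point
of $f_a$.
\begin{enumerate}
\item No other graph of $K$ takes the value $p(a)$ at $a$. In particular,
$\F p=p$.
\item For every open neighborhood $N$ of $p$ in $K$, there is a
neighborhood $U$ of $p(a)$ such that $K\cap e_a^{-1}(U)\subset N$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\gamma\in K$ and $\gamma(a)=p(a)$, then Lemma~\ref{lem:upper}, with
$b=a$, applies to $\gamma$ for every $j$. So $\gamma=p$ near $a$, and
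hence on $M$. One such graph is $\gamma=\F p$. For (2), take for $U$ the
complement of the compact set $e_a(K\setminus N)$, which misses $p(a)$
by~(1).
\end{proof}

The second estimate concerns a single map and goes in the opposite
direction.

\begin{lem}\label{lem:lower}
Let $q\in J_a$ be a repelling fixed point of $f_a$, and let $r>1$ be the
smallest modulus of its multipliers. For every neighborhood $U$ of $q$,
there are $c>0$ and points $z_0,z_1,\ldots\in J_a\cap U$ such that
$f_a(z_{j+1})=z_j$ for all $j\geq 0$ and
\[
 \dist(z_j,q)\geq c\,r^{-j}\qquad\text{for all large }j.
\]
\end{lem}

\begin{proof}
Work in an affine chart centered at $q$, and let $\varphi$ be the local
inverse of $f_a$ fixing $0$. The spectral radius of $D\varphi(0)$ is
$\rho:=1/r<1$. Choose $\beta\in\C$ with $|\beta|=\rho$ and a linear form
$\ell\neq0$ such that $\ell\circ D\varphi(0)=\beta\ell$. Choose also $s$
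with $\rho<s<\sqrt\rho$, and a norm for which $\|D\varphi(0)\|<s$. On a
small ball $B\subset U$ centered at $0$ we have, for some constant $C'$,
\[
 \|\varphi(z)\|\leq s\|z\|
 \qquad\text{and}\qquad
 |\ell(\varphi(z))-\beta\ell(z)|\leq C'\|z\|^2.
\]
The holomorphic functions $h_j:=\beta^{-j}\,\ell\circ\varphi^j$ therefore
satisfy
\[
 |h_{j+1}(z)-h_j(z)|
 \leq C'\rho^{-j-1}\|\varphi^j(z)\|^2
 \leq C'\rho^{-1}(s^2/\rho)^j\|z\|^2
 \qquad(z\in B).
\]
Since $s^2<\rho$, they converge uniformly on $B$ to a holomorphic function
$h$, with $h(z)=\ell(z)+O(\|z\|^2)$. In particular $h\not\equiv0$, so by
(J2) there is $z_0\in J_a\cap B$ with $h(z_0)\neq0$. The points
$z_j:=\varphi^j(z_0)$ lie in $J_a\cap B$ by (J1), and
$r^j|\ell(z_j)|=|h_j(z_0)|\to|h(z_0)|>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:compact}}

\begin{prop}\label{prop:persist}
Let $p\in K$. If $p(\lambda)$ is a repelling fixed point of $f_\lambda$
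for one $\lambda\in M$, then the same is true for every $\lambda\in M$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:unique}(1), $p(\lambda)$ is fixed by $f_\lambda$ for
all $\lambda$. The smallest modulus $r(\lambda)$ of its multipliers is
continuous in $\lambda$, so $\Omega:=\{r>1\}$ is open, and it is non-empty
by assumption. As $M$ is connected, it is enough to show that any
$\lambda_*\in\overline\Omega$ belongs to $\Omega$.

Take coordinates on $M$ centered at $\lambda_*$, and let $B_t$ be the ball
of center $\lambda_*$ and radius $t$. After rescaling, we may assume that
the coordinates are defined on $B_4$ and that $p(B_4)$ lies in an affine
chart $\C^k$, with Euclidean norm $\|\cdot\|$. Fix $b\in\Omega\cap B_1$
and let $D$, $W$, $\theta$ be given by Lemma~\ref{lem:upper}. We may
shrink $D$ so that $D\subset B_1$. Put $\kappa:=\vol(D)/\vol(B_2)>0$ and
\[
 N:=\bigl\{\gamma\in K:\ \gamma(b)\in W,\ \
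 \gamma(\overline{B_3})\subset\C^k,\ \
 \|\gamma-p\|<1\text{ on }\overline{B_3}\bigr\}.
\]
This is an open neighborhood of $p$ in $K$. Its elements map $B_3$ into a
fixed bounded subset of $\C^k$, where $\dist$ and the Euclidean distance
are comparable.

Now let $a\in\Omega\cap B_1$ be arbitrary. Corollary~\ref{cor:unique}(2)
gives a neighborhood $U$ of $p(a)$ with $K\cap e_a^{-1}(U)\subset N$, and
Lemma~\ref{lem:lower} gives an inverse orbit $(z_j)$ in $J_a\cap U$. By
\eqref{eq:K}, we can pick for each $j$ a graph $\gamma_j\in K$ with
$\gamma_j(a)=z_j$. For $0\leq i\leq j$ we have
$(\F^i\gamma_j)(a)=z_{j-i}\in U$, and so $\F^i\gamma_j\in N$. In
particular $\gamma_j\in N$, and $(\F^i\gamma_j)(b)\in W$ for
$0\leq i\leq j$.

It follows that $u_j:=\log\|\gamma_j-p\|$ is plurisubharmonic and negative
on $B_3$. For large $j$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
respectively
\[
 u_j(a)\geq-j\log r(a)-C_1
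 \qquad\text{and}\qquad
 u_j\leq j\log\theta+C_2\quad\text{on }D,
\]
where $C_1$ and $C_2$ do not depend on $j$. The ball $B(a,2)$ contains $D$
and is contained in $B_3$. Since $u_j<0$, the sub-mean value inequality on
this ball yields
\[
 -j\log r(a)-C_1\leq u_j(a)
 \leq\frac1{\vol(B_2)}\int_{B(a,2)}u_j
 \leq\frac1{\vol(B_2)}\int_Du_j
 \leq\kappa\,(j\log\theta+C_2).
\]
Dividing by $j$ and letting $j\to\infty$, we obtain
$r(a)\geq\theta^{-\kappa}$. The numbers $\theta$ and $\kappa$ were chosen
before $a$. We can thus let $a\to\lambda_*$ in $\Omega$, and get
$r(\lambda_*)\geq\theta^{-\kappa}>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Fix $n\geq1$. The set $K$ also satisfies \eqref{eq:K} for the family
$f^n$, so the results above apply to $f^n$. Let $\mathcal R_n\subset\J$ be
the set of $p\in K$ such that $p(\lambda)\in R_n(\lambda)$ for at least
one $\lambda$. By Proposition~\ref{prop:persist}, $e_\lambda$ maps
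$\mathcal R_n$ into $R_n(\lambda)$ for every $\lambda\in M$. This map is
surjective because $e_\lambda(K)=J_\lambda$, and injective by
Corollary~\ref{cor:unique}(1). In particular, $\mathcal R_n$ is finite.
\end{proof}

As seen in Section~\ref{s:defs}, this also proves Theorem~\ref{thm:main}.

\begin{rem}\label{rem:compare}
The arguments of \cite{BB26,BJX26} lift a whole inverse orbit to an
inverse orbit of graphs. In \cite{BJX26}, this is the step which requires
uniqueness at non-periodic points, and hence the Lyapunov exponents. Here
we lift only the last point $z_j$ of a finite piece of orbit and then
iterate forward, so no relation such as $\F\gamma_{j+1}=\gamma_j$ is
needed. Accordingly, we neither use nor reprove the almost everywhere
unbranching established in \cite[Section~3]{BJX26}.
\end{rem}

\begin{rem}\label{rem:pl}
Let $f$ be a holomorphic family of polynomial-like maps of large
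topological degree $d_t$. Webs are then defined with $\C^k$ in place of
$\P^k$; see \cite{Bia19}. The proof above uses $f$ only near the Julia
sets, and uses nothing about these sets beyond (J1) and (J2). Property
(J1) follows from $f_\lambda^*\mu_\lambda=d_t\mu_\lambda$. Moreover,
plurisubharmonic functions on $\C^k$ are $\mu_\lambda$-integrable; see
\cite{DS03} and \cite[Section~2]{DS10}. By Josefson's theorem
\cite{Jos78}, a locally pluripolar set is contained in the polar set of
such a function. It is therefore $\mu_\lambda$-negligible, which gives
(J2). So Theorems~\ref{thm:main} and~\ref{thm:compact} hold for these
families as well.
\end{rem}

\begin{thebibliography}{MSS83}

\bibitem[BeD17]{BeD17}
P.~Berger and R.~Dujardin,
\emph{On stability and hyperbolicity for polynomial automorphisms of
$\C^2$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 449--477.

\bibitem[BBD18]{BBD18}
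F.~Berteloot, F.~Bianchi and C.~Dupont,
\emph{Dynamical stability and Lyapunov exponents for holomorphic
endomorphisms of $\P^k$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51}
(2018), 215--262.

\bibitem[BBr23]{BBr23}
F.~Berteloot and M.~Br\'evard,
\emph{Ramification current, post-critical normality and stability of
holomorphic endomorphisms of $\P^k$}, Fund. Math. \textbf{263} (2023),
253--270.

\bibitem[BB26]{BB26}
F.~Berteloot and X.~Buff,
\emph{On the stability of holomorphic families of endomorphisms of
$\P^k$}, Rev. Mat. Iberoam. \textbf{42} (2026), 1521--1530.

\bibitem[Bia19]{Bia19}
F.~Bianchi,
\emph{Misiurewicz parameters and dynamical stability of polynomial-like
maps of large topological degree}, Math. Ann. \textbf{373} (2019),
901--928.

\bibitem[BJX26]{BJX26}
F.~Bianchi, Z.~Ji and J.~Xie,
\emph{Equilibrium webs and stability for arbitrary families of
endomorphisms of projective spaces}, preprint (2026), arXiv:2611.06211.

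\bibitem[BD99]{BD99}
J.-Y.~Briend and J.~Duval,
\emph{Exposants de Liapounoff et distribution des points p\'eriodiques
d'un endomorphisme de $\C\P^k$}, Acta Math. \textbf{182} (1999), 143--157.

\bibitem[DS03]{DS03}
T.-C.~Dinh and N.~Sibony,
\emph{Dynamique des applications d'allure polynomiale}, J. Math. Pures
Appl. (9) \textbf{82} (2003), 367--423.

\bibitem[DS10]{DS10}
T.-C.~Dinh and N.~Sibony,
\emph{Dynamics in several complex variables: endomorphisms of projective
spaces and polynomial-like mappings}, in: Holomorphic dynamical systems,
Lecture Notes in Math. \textbf{1998}, Springer, Berlin, 2010, 165--294.

\bibitem[DL15]{DL15}
R.~Dujardin and M.~Lyubich,
\emph{Stability and bifurcations for dissipative polynomial automorphisms
of $\C^2$}, Invent. Math. \textbf{200} (2015), 439--511.

\bibitem[Jos78]{Jos78}
B.~Josefson,
\emph{On the equivalence between locally polar and globally polar sets for
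plurisubharmonic functions on $\C^n$}, Ark. Mat. \textbf{16} (1978),
109--115.

\bibitem[Koe84]{Koe84}
G.~Koenigs,
\emph{Recherches sur les int\'egrales de certaines \'equations
fonctionnelles}, Ann. Sci. \'Ec. Norm. Sup\'er. (3) \textbf{1} (1884),
suppl\'ement, 3--41.

\bibitem[Lyu83]{Lyu83}
M.~Lyubich,
\emph{Some typical properties of the dynamics of rational mappings},
Russian Math. Surveys \textbf{38} (1983), no.~5, 154--155.

\bibitem[MSS83]{MSS83}
R.~Ma\~n\'e, P.~Sad and D.~Sullivan,
\emph{On the dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er.
(4) \textbf{16} (1983), 193--217.

\end{thebibliography}

\end{document}
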